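# The Critical Speed of a Wide Defect in a Droplet Bose–Einstein Condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a defect of radius $R$ dragged through a 2D or 3D condensate with the Lee–Huang–Yang correction, near the chemical potential at which the liquid is self-bound. For an impenetrable defect we prove upper and lower bounds, with explicit constants, on the speed $c_*$ at which the stable branch of steady flows ends. They give $nc_*^2\asymp P+\sigma/R$, where $n$ is the density, $P$ the pressure and $\sigma$ the surface tension. At zero pressure, $c_*$ therefore vanishes like $R^{-1/2}$, although the speed of sound stays finite. The upper bound also holds for wide penetrable beams of any fixed height.

## I. Introduction

A basic test of superfluidity is to drag a defect through a condensate and ask how fast it can move before steady flow breaks down. For the cubic Gross–Pitaevskii equation, the stable flow ends in a saddle-center bifurcation [1–3]. Asymptotic and numerical work shows that, for a wide disk, this happens at a fixed fraction of the speed of sound [1,3]. Rigorous results include the construction of subsonic flows past large obstacles [4] and, in 1D, existence and nonexistence theorems for general defects [5]. Separate unstable branches have recently been computed beyond the fold [6], so the critical speed must be attached to a branch.

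Quantum droplets [7,8] differ from the cubic gas in that they coexist with the vacuum across an interface. Saqlain, Mithun, Carretero-González and Kevrekidis [9] studied a moving defect in the droplet models. They derived the sound speeds $c_s$ and located the fold numerically, finding it below $c_s$ and close to $c_s$ for weak defects. They obtained no formula or bound for its position at finite strength. The closest earlier work on the mechanism studied here is by Josserand, Pomeau and Rica [10], who found in a related model of helium that cavitation sets in before vortex nucleation.

Here we determine the critical speed of wide defects in the droplet regime, up to an explicit factor, and show that pressure and surface tension set its scale. To our knowledge, no such two-sided bound has been proved before for a liquid-type Schrödinger equation.

Section II gives the model and the theorems, Sec. III proves them, and Sec. IV lists what remains open. The Appendices contain the technical estimates.

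## II. Model equations and theoretical analysis

### A. Pressure and surface tension

Let $d\in\{2,3\}$, $\mathbf r=(x,y)$ with $y\in\mathbb R^{d-1}$, $r=|\mathbf r|$, and $\omega=\mathbf r/r\in\mathbb S$, the unit sphere. As in [9], steady states in the frame of the defect solve

$$-\tfrac12\nabla^2A+ic\,\partial_xA+[f(|A|^2)-\mu+V]A=0. \tag{1}$$

Here $f(n)=n\ln n$ in 2D and $f(n)=n^{3/2}-n$ in 3D. The latter is the case $g_1=-1$ of [9], to which any $g_1<0$ rescales. The *hard sphere* is the defect with $A=0$ in the ball $B_R$ and $V=0$ outside it.

The background amplitude $\alpha$ is the larger root of $f(\alpha^2)=\mu$. Set $W(n)=\int_{\alpha^2}^n(f-\mu)$. The pressure is $P=W(0)$. It vanishes at $\alpha^2=e^{-1/2}$ in 2D and at $\alpha^2=25/36$ in 3D, the densities inside a large self-bound droplet. We take $P\ge0$ small and write

$$F(g)=W(g^2)-P(1-g^2/\alpha^2)^2=\tfrac12\kappa^2g^2+N(g).$$

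For $g\geq0$, the function $F$ is positive apart from nondegenerate zeros at $0$ and $\alpha$. Regarded as a function of $u\in\mathbb C$, the remainder $N(|u|)$ is $C^{d+1}$ and satisfies

$$|D^jN(u)|\le C_j|u|^{4-\nu-j},\qquad 0<|u|\le2\alpha, \tag{2}$$

with $\nu=1/2$ in 2D and $\nu=0$ in 3D.

The flat interface $H$ solves $H'=\sqrt{2F(H)}$, normalized by $e^{-\kappa z}H(z)\to1$ as $z\to-\infty$. Its surface tension is $\sigma=\int H'^2=\int_0^\alpha\sqrt{2F}$. We put

$$\delta=P+\frac1R,\qquad \Gamma=\frac d{d-1},\qquad \bar E=\sigma|\partial B_R|+P|B_R|.$$

All limits are taken as $\delta\to0$, with no relation imposed between $P$ and $R$.

### B. Stable branches

States have the form $A=e^{i\theta}u$, with $\nabla\theta\in L^2$ and $u-\alpha\in H^1\cap L^\infty$. Their energy, momentum and action are

$$E=\int\tfrac12|\nabla A|^2+W(|A|^2)+V|A|^2,\qquad p=\int j_x,\qquad S=E-cp,$$

where $\mathbf j=(|u|^2-\alpha^2)\nabla\theta+\mathrm{Im}[(\bar u-\alpha)\nabla u]$. The action is $C^2$ in $(\theta,u)$.

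A steady state is *stable* if the second variation of $S$ is nonnegative on smooth, compactly supported perturbations of $A$ (supported in $r>R$ for the hard sphere). This is energetic stability, as in Landau's criterion. A cutoff and density argument then gives $S'=0$ and $S''\ge0$ in all directions $(\dot\theta,\dot u)$.

A *stable branch* is a $C^1$ curve $c\mapsto(\theta,u)$ of stable steady states on an interval $[0,c_1]$, starting from a real state. The critical speed $c_*$ of that rest state is the supremum of the possible $c_1$. Such a branch cannot pass a fold.

**Theorem 1.** *Fix $0<\varepsilon<1$. For small $\delta$, the hard sphere has a stable branch on $[0,c_1]$, where*

$$\alpha^2c_1^2=(1-\varepsilon)\,C_d^-\Big(P+\frac{(d-1)\sigma}R\Big),\qquad C_d^-=\frac2{\Gamma^2-1}.$$

*It starts from a radial state of energy $(1+o(1))\bar E$. Along it, uniformly in $r>R$,*

$$|A|=H\Big(r-R-\frac1{2\kappa}\ln\frac{2\kappa^2}{q(\omega)}\Big)+O(\delta^{1/2}|\ln\delta|),$$

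*where*

$$q(\omega)=P+\frac{(d-1)\sigma}R-\frac{\alpha^2c^2}2\big[\Gamma^2(1-\omega_x^2)-1\big]. \tag{3}$$

The function $q$ is the pressure of the liquid against the defect. The constant $C_d^-$ corresponds to $q$ vanishing at the equator, which is the classical criterion for cavitation inception with the Laplace pressure included.

**Theorem 2.** *Let the defect be the hard sphere, or a potential $0\le V\in C^1\cap L^1\cap L^\infty$ with $y\cdot\nabla_yV\le0$ and $\delta^{-1}\inf_{B_R}V\to\infty$. Every stable branch that starts with energy at most $(1+o(1))\bar E$ satisfies*

$$\alpha^2c_1^2\le(C_d^++o(1))\Big(P+\frac{d\sigma}R\Big),\qquad C_d^+=\frac{2\Gamma^{2/\Gamma}}{\pi(\Gamma-1)(\Gamma^{1/\Gamma}-1)}.$$

### C. Two- and three-dimensional settings

For the hard sphere, the theorems combine to give, up to factors $1+o(1)$,

$$\text{2D:}\qquad \tfrac23\Big(P+\frac\sigma R\Big)\le\alpha^2c_*^2\le3.08\Big(P+\frac{2\sigma}R\Big),$$

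$$\text{3D:}\qquad \tfrac85\Big(P+\frac{2\sigma}R\Big)\le\alpha^2c_*^2\le7.05\Big(P+\frac{3\sigma}R\Big).$$

In the self-bound 3D liquid, $F=\frac{625}{7776}\,\xi^2(1-\xi)^2(1+2\xi)$ with $\xi=g/\alpha$. This gives $\sigma/\alpha^2=(1+3^{-1/2})/14$, so for large $R$

$$0.60\le c_*\sqrt R\le1.55,\qquad\text{whereas}\quad c_s=5/12.$$

Theorem 2 also covers a Gaussian beam $V=\lambda e^{-r^2/2R_0^2}$ of any fixed height $\lambda>0$, at $P=0$. Define $R$ by $V(R)=(\ln R_0)/R_0$, so that $R\sim R_0\sqrt{2\ln R_0}$. The trial state $H(r-R')$ with $V(R')=1/R$ has energy $(1+o(1))\bar E$. Hence a ground state has $c_*^2=O\big(1/(R_0\sqrt{\ln R_0})\big)$. This is consistent with the weak-defect limit of [9], which is taken at fixed width.

## III. Analytical results

Constants $C,\gamma>0$ may change from line to line. They may depend on $\varepsilon$, but not on $P$, $R$ or $c$.

### A. Construction of the stable branch

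We prove Theorem 1. Throughout, $c^2\le C\delta$ and $\gamma\delta\le q\le C\delta$.

Displacing the interface costs energy only of order $\delta$, so we treat its position as a separate unknown, in the manner of [11]. Interfaces at a logarithmic distance from a wall are known from static phase-transition models [12].

**The outer flow.** Given a phase $\theta_0$, set

$$v_0=\nabla\theta_0-ce_x,\qquad \beta=\tfrac12(|v_0|^2-c^2),$$

and define $\varrho$ near $\alpha$ by $f(\varrho^2)=\mu-\beta$. We require $\nabla\cdot(\varrho^2v_0)=0$, with $v_0\cdot\omega=0$ at $r=R$. In weak form,

$$\int_{r>R}[(\varrho^2-\alpha^2)v_0+\alpha^2\nabla\theta_0]\cdot\nabla\zeta+c\alpha^2\oint_{r=R}\zeta\omega_x=0. \tag{4}$$

With $\theta_0=cR\,\Phi(\mathbf r/R)$, this becomes

$$\nabla\Phi=\nabla\Phi_0-\Pi[(\varrho^2/\alpha^2-1)(\nabla\Phi-e_x)],\qquad \Phi_0=-\frac{x}{(d-1)r^d},$$

where $\Pi$ is the orthogonal projection onto gradients in $L^2(r>1)$. By Neumann regularity, $\Pi$ is bounded on each $H^m(r>1)$, and it commutes with rotations. The bracket is $O(c^2)$. Contraction therefore gives $\nabla\Phi=\nabla\Phi_0+O(c^2)$ in $H^m$, together with any fixed number of angular derivatives, smoothly in $c$.

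Put $t=r-R$. With all the angular derivatives needed below,

$$\begin{gathered}v_0=O(\delta^{1/2}),\qquad v_0\cdot\omega=O(\delta^{1/2}t/R),\qquad \nabla\cdot v_0=O(\delta^{1/2}/R),\\ \beta,\ \varrho-\alpha=O(\delta),\qquad \beta=\tfrac{c^2}2[\Gamma^2(1-\omega_x^2)-1]+O(\delta^2+\delta t/R).\end{gathered} \tag{5}$$

**Coordinates.** Let

$$L=\frac{|\ln\delta|}{2\kappa},\qquad z=t-L,\qquad h_0(\omega)=\frac1{2\kappa}\ln\frac{2\kappa^2\delta}q,$$

$$G(t,h)=H(t-L-h)-H(-t-L-h).$$

Fix a smooth step $\chi$ with $\chi=0$ on $z\le0$ and $\chi=1$ on $z\ge1$. Fix also a smooth bump $\varpi\ge0$ supported in $(-1,0)$. We seek

$$A=e^{i(\theta_0+\zeta)}u,\qquad u=G(t,h_0+\eta)+w_0+w,\qquad w_0=\chi(z)(\varrho-\alpha).$$

The unknown is $X=(\eta,w,\zeta)$, with $\eta=\eta(\omega)$ real, $w=a+is$, and $\zeta$ real modulo constants. We impose:

- $w=0$ at $t=0$, and $s=0$ for $t\ge L$;
- $\int a\,\varpi(z)\,dt=0$ for each $\omega$;
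- $\zeta$ is even in $z$ for $|z|<L$.

The phase is extended into $B_R$ by a bounded linear extension; $S$ depends only on its trace.

Let $J=(r/R)^{d-1}$ and $\langle\varphi\rangle=\iint\varphi\,J\,dt\,d\omega$. Write $|\cdot|_j$ for the $H^j(\mathbb S)$ norm, and $\|\varphi\|_j^2=\int|\varphi|_j^2J\,dt$. The space $\mathcal X_j$ has the norm

$$\|X\|_j^2=\delta|\eta|_j^2+R^{-2}|\nabla_\omega\eta|_j^2+\|w\|_j^2+\|\nabla w\|_j^2+\|\nabla\zeta\|_j^2 .$$

We use $j=0$ and $j=k:=d-1$. Multiplication by $H^k(\mathbb S)$ functions is bounded on $H^j(\mathbb S)$, and $\sup_t|w|_j\le C\|X\|_j$.

By (4), $R^{1-d}S$ equals, up to a function of $c$, the sum $\mathcal S=\mathcal S_1+\dots+\mathcal S_5$, where

$$\begin{aligned}
\mathcal S_1&=\langle\tfrac12|u_t|^2+F(|u|)+U(u)\rangle, & U(u)&=P(1-|u|^2/\alpha^2)^2+(|u|^2-\alpha^2)\beta,\\
\mathcal S_2&=\tfrac12\langle|Y|^2\rangle, & Y&=r^{-1}\nabla_\omega u,\\
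\mathcal S_3&=\langle\tfrac12|u|^2|\nabla\zeta|^2+\mathrm{Im}(\bar u\nabla u)\cdot\nabla\zeta\rangle,\\
\mathcal S_4&=\langle\mathrm{Im}(\bar u\nabla u)\cdot v_0\rangle,\\
\mathcal S_5&=\langle(|u|^2-\varrho^2)\,v_0\cdot\nabla\zeta\rangle .
\end{aligned}$$

Let $H_0=H(z-h_0)$ and $H_0'=H'(z-h_0)$. We compare $\mathcal S''$ with the quadratic form

$$\mathcal Q(X)=\int_{\mathbb S}2\kappa q\,\eta^2+\Big\langle a_t^2+F''(H_0)a^2+\frac{|\nabla_\omega a-H_0'\nabla_\omega\eta|^2}{r^2}+\Big|\nabla s-\frac{H_0'}{H_0}s\,\omega+H_0\nabla\zeta\Big|^2\Big\rangle .$$

Functionals and forms are identified with vectors and operators through the inner product of $\mathcal X_0$. Since $N\in C^{k+2}$, the gradient $\mathcal S'$ is $C^1$ in $(c,X)$ with values in $\mathcal X_k$.

**Lemma.** *Uniformly for $0\le c\le c_1$:*

(a) *$\mathcal Q(X)\ge\gamma\|X\|_0^2$, and $\mathcal Q^{-1}$ has norm at most $C$ on $\mathcal X_k$.*

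(b) *$\|\mathcal S'(0)\|_k\le C\delta L$.*

(c) *On the ball $\|X\|_k\le\delta^{3/4}$, the operator $\mathcal S''(X)-\mathcal Q$ has norm $o(1)$ on both $\mathcal X_0$ and $\mathcal X_k$.*

The Lemma is proved in the Appendices.

**Conclusion.** By the Lemma, $X\mapsto X-\mathcal Q^{-1}\mathcal S'(X)$ is a contraction of that ball. Its fixed point has $\|X\|_k\le C\delta L$ and $\mathcal S''(X)\ge\gamma/2$ on $\mathcal X_0$. It is $C^1$ in $c$ by the implicit function theorem.

The constraints exclude no perturbation. Given $\varphi\in C_c^\infty(r>R)$, let $\psi=e^{-i(\theta_0+\zeta)}\varphi$. For $t\ge L$, the function $u$ is real and at least $\gamma$. Put $\dot\zeta=\mathrm{Im}\,\psi/u$ there and reflect it to $t<L$. Then solve

$$G_h\dot\eta+\dot w=\psi-iu\dot\zeta,$$

choosing $\dot\eta$ so that $\int\dot a\,\varpi\,dt=0$. This is possible because $\int G_h\varpi\,dt\le-\gamma$. The resulting $\dot X\in\mathcal X_k$ produces the variation $\varphi$. Hence $A$ solves (1), and its second variation at $\varphi$ is $R^{d-1}\mathcal S''(X)[\dot X,\dot X]\ge0$.

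The formula for $|A|$ follows from $|\eta|_k\le C\delta^{1/2}L$. At $c=0$, uniqueness of the fixed point makes $A$ radial and real, and $E=P|B_R|+R^{d-1}(\sigma|\mathbb S|+o(1))$. This proves Theorem 1. ∎

### B. End of the stable branch

We prove Theorem 2. The action is nonnegative at every steady state, while stability forces it to decrease with $c$ at a definite rate.

**Step 1: $S\ge0$.** This is a Pohozaev identity, as used for free traveling waves in [13]. Let $\mathcal L$ be the integrand of $S$ and let $\xi$ be a compactly supported vector field. Multiplying (1) by $\xi\cdot\nabla\bar A$ and taking real parts gives

$$\int\mathcal L\,\nabla\!\cdot\xi-\mathrm{Re}(\partial_i\bar A\,\partial_lA)\,\partial_i\xi_l+c\,\mathbf j\cdot\partial_x\xi+|A|^2\xi\cdot\nabla V=\frac12\oint_{r=R}|\partial_rA|^2\,\xi\cdot\omega .$$

The right side occurs only for the hard sphere. The current $\mathrm{Im}(\bar A\nabla A)$ differs from $\mathbf j$ by a gradient, which drops out.

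Take $\xi=(0,y)$ times a cutoff, and dilate the cutoff to infinity. The boundary term is nonnegative and the term with $\nabla V$ is nonpositive. Therefore

$$(d-1)S\ge\int|\nabla_yA|^2\ge0. \tag{6}$$

**Step 2: growth of the momentum.** Let $Z(c)=(\theta,u)$ be the branch, and let a dot denote $d/dc$. Differentiating $S'(Z)=0$ gives

$$S''\dot Z=p',\qquad \dot p=S''[\dot Z,\dot Z],\qquad \dot E=c\dot p.$$

Stability gives $\dot p\ge0$. Expanding $S''\ge0$ at $\dot Z+(\phi,0)$, with $n=|A|^2$, also gives

$$\dot p\ge\int2(\alpha^2-n)\partial_x\phi-n|\nabla\phi|^2=\int(\alpha^2-n)M-\alpha^2\int|\nabla\phi|^2, \tag{7}$$

where $M=|\nabla\phi+e_x|^2-1$. We choose the potential of flow past a sphere, $\phi=\frac{x}{d-1}\min\{1,(R/r)^d\}$. Then

- $M=\Gamma^2-1$ in $B_R$;
- $M\ge-1$ and $M=O((R/r)^d)$ outside $B_R$;
- $\int|\nabla\phi|^2=\Gamma(\Gamma-1)|B_R|$.

**Step 3: the size of the cavity.** Suppose $\mathcal E:=E/\bar E\le2$, so that $E\le C\delta R^d$. Fix a small $g_0>0$, and let $K=\{|A|<g_0\}$ and $m=|K|/|B_R|$. The hypothesis on $V$ gives $\int_{B_R}n=o(R^d)$. Hence $|B_R\setminus K|=o(R^d)$ and $m\ge1-o(1)$.

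As in [14], we use $\frac12|\nabla A|^2+F(|A|)\ge\sqrt{2F}\,|\nabla|A||$, the coarea formula and the isoperimetric inequality. They give

$$E\ge(1-Cg_0^2)\big(\sigma|\partial B_R|\,m^{1/\Gamma}+P|B_R|\,m\big).$$

Thus $\mathcal E\ge(1-Cg_0^2-o(1))\,m^{1/\Gamma}$.

Outside $K$ we have $(n-\alpha^2)^2\le C(g_0)W(n)$. By Cauchy–Schwarz, this region contributes $O(E^{1/2}R^{d/2})=o(R^d)$ to $\int(\alpha^2-n)M$. The contribution of $K$ is at least

$$\alpha^2|B_R|\,[\Gamma^2-1-(m-1)-Cg_0^2-o(1)].$$

Insert these bounds in (7) and let $g_0\to0$ slowly. We obtain

$$\mathcal E\ge1-o(1),\qquad \dot p\ge\alpha^2|B_R|\,[\Gamma-\mathcal E^\Gamma-o(1)]. \tag{8}$$

**Step 4: integration.** Set

$$\tau=c\,\alpha\,(|B_R|/\bar E)^{1/2},\qquad \mathcal P=\frac{p}{\alpha(|B_R|\bar E)^{1/2}}.$$

Then $d\mathcal E=\tau\,d\mathcal P\ge0$, $\mathcal P(0)=0$ and $\mathcal E(0)\to1$.

Let $\mathcal E_1=\Gamma^{1/\Gamma}<2$ and $b=(\Gamma-1)/(\mathcal E_1-1)$. By concavity, $\Gamma-\mathcal E^\Gamma\ge b(\mathcal E_1-\mathcal E)$ on $[1,\mathcal E_1]$. So (8) and the monotonicity of $\mathcal E$ give, on bounded $\tau$-intervals,

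$$\mathcal E(\tau)-\mathcal E(0)\ge(\mathcal E_1-1)(1-e^{-b\tau^2/2})-o(1). \tag{9}$$

Suppose the branches reach a fixed value $\tau_1$ along a sequence with $\delta\to0$. Integration by parts yields

$$\mathcal P(\tau_1)=\frac{\mathcal E(\tau_1)-\mathcal E(0)}{\tau_1}+\int_0^{\tau_1}\frac{\mathcal E-\mathcal E(0)}{\tau^2}\,d\tau .$$

By (6), $\tau_1\mathcal P(\tau_1)\le\mathcal E(\tau_1)$. The last integral is therefore at most $\mathcal E(0)/\tau_1$.

Now use (9), Fatou's lemma and $\int_0^\infty(1-e^{-b\tau^2/2})\tau^{-2}d\tau=\sqrt{\pi b/2}$. The part of this integral beyond $\tau_1$ is at most $1/\tau_1$, so

$$(\mathcal E_1-1)\big(\tau_1\sqrt{\pi b/2}-1\big)\le1 .$$

This is $\tau_1^2\le C_d^+$. Since $\bar E/|B_R|=P+d\sigma/R$, Theorem 2 follows. ∎

## IV. Conclusions & Future Challenges

For a wide impenetrable defect near liquid–vacuum coexistence, the stable branch ends at $\alpha^2c_*^2\asymp P+\sigma/R$. In a self-bound liquid it thus ends at a Weber number $\alpha^2c_*^2R/\sigma$ of order one, and $c_*/c_s\to0$. Below the inception speed we also obtained the shape of the cavity.

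Several questions remain open:

- At $P=0$ the two bounds differ by a factor of about $3.0$ in speed in 2D and $2.6$ in 3D. We have not identified a limit of $c_*\sqrt R$.
- For penetrable beams, only the upper bound is proved.
- We have not shown that the endpoint is a nondegenerate fold rather than another loss of energetic stability or of compactness.
- Separate branches, like those of [6], are not excluded.

## Appendix A: The interface near the wall

Let $h$ range over a compact interval. All estimates in this Appendix persist under differentiation in $h$ and $\omega$.

By (2), $H^{(j)}(z)=\kappa^je^{\kappa z}(1+O(e^{\kappa z}))$ as $z\to-\infty$. Also, $H\to\alpha$ exponentially as $z\to+\infty$. Write $H_\pm=H(\pm t-L-h)$. Then

$$H_-=O(\delta^{1/2}e^{-\kappa t})=O(\delta e^{-\kappa z}).$$

It follows that all derivatives of $G$ are $O(e^{-\gamma|z|})$, that $G\asymp e^{\kappa z}$ for $1\le t\le L$, and that $|\partial_h^jG|\le CG$ for $t\le L$. By (2) again,

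$$\mathcal R:=-G_{tt}+F'(G)=N'(H_+-H_-)-N'(H_+)+N'(H_-)=O(H_-H_+^{3/2})=O(\delta e^{-\gamma|z|}).$$

Define $\Lambda(h,\omega)=\int_0^\infty[\frac12G_t^2+F(G)+U(G)]J\,dt$. Then

$$\Lambda_h=\int_0^\infty[\mathcal R-G_tJ'/J+U'(G)]\,G_hJ\,dt .$$

The bracket is $O(\delta)$, and $G_h=-G_t+O(\delta^{1/2}e^{-\kappa t})$. At a cost $O(\delta^{3/2})$, we may replace $G_h$ by $-G_t$, $J$ by $1$, $J'$ by $(d-1)/R$, and $\beta$ by its value at $t=0$. The remaining integrals are

$$\int\mathcal RG_t=\tfrac12G_t(0)^2=2\kappa^2\delta e^{-2\kappa h}+O(\delta^{3/2}),$$

$$\int G_t^2=\sigma+O(\delta^{1/2}),\qquad \int U'(G)G_t=\alpha^2\beta-P.$$

Together with (3) and (5), this gives

$$\Lambda_h=q-2\kappa^2\delta e^{-2\kappa h}+O(\delta^{3/2}). \tag{A1}$$

## Appendix B: Proof of Lemma (a)

The first term of $\mathcal Q$ controls $\delta|\eta|_0^2$.

On the line, $-\partial_z^2+F''(H_0)$ has the positive zero mode $H_0'$, and its essential spectrum is strictly positive. It is therefore coercive in $H^1$ on functions orthogonal to a nonnegative bump. Apply this to $J^{1/2}a$, extended by zero. The derivatives of $J$ cause errors $O(1/R)$, so $\|a\|_0$ and $\|a_t\|_0$ are controlled.

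Test $\nabla_\omega a-H_0'\nabla_\omega\eta$ against $\varpi$. The constraint removes $\nabla_\omega a$, so $R^{-1}|\nabla_\omega\eta|_0$ is controlled. Hence so is $\|r^{-1}\nabla_\omega a\|_0$.

For $t>L$ we have $s=0$ and $H_0\ge\gamma$. The last term of $\mathcal Q$ controls $\nabla\zeta$ there, and by reflection everywhere. It then controls $\nabla s-(H_0'/H_0)s\,\omega$, whose radial part is $H_0\partial_t(s/H_0)$. On $0<t<L$ we have $H_0'/H_0\ge\gamma$, and $s$ vanishes at both ends, so

$$2\gamma\int s^2dt\le\int(H_0^2)_t\,(s/H_0)^2dt=-2\int s\,H_0\partial_t(s/H_0)\,dt .$$

This controls $s$, and then $\nabla s$.

Finally, the constraints are invariant under rotations. Differentiating the coefficients of $\mathcal Q$ along rotations, up to $k$ times, gives uniformly bounded forms on $\mathcal X_0$. Angular difference quotients and induction then bound $\mathcal Q^{-1}$ on $\mathcal X_k$.

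## Appendix C: Proof of Lemma (b) and (c)

Each derivative of $\mathcal S$ is an integral of coefficients against $\dot\eta$, $\nabla_\omega\dot\eta$, $\dot w$, $\nabla\dot w$ and $\nabla\dot\zeta$. Its $\mathcal X_j$ norm is bounded through the $H^j(\mathbb S)$ norms of those coefficients. The product rule in $H^j(\mathbb S)$ thus lets us treat $j=0$ and $j=k$ together.

Put $\tilde w=w_0+w$. On the ball, $|\eta|_k\le\delta^{1/4}$. A variation of unit norm has $|\dot\eta|_j\le\delta^{-1/2}$ and $|\nabla_\omega\dot\eta|_j\le R$. This gives the following bounds, up to constants.

| Quantity (norm in $t$) | Value | First variation | Second variation |
|---|---|---|---|
| $u$ (sup), $\nabla u$ ($L^2$) | $1$ | $\delta^{-1/2}$ | $\delta^{-1}$ |
| $Y$ ($L^2$) | $\delta^{3/4}$ | $1$ | $\delta^{-1/2}$ |
| $\tilde w$ (sup); $s,\nabla\tilde w,\nabla\zeta$ ($L^2$) | $\delta^{3/4}$ | $1$ | $0$ |

At $X=0$, the quantities $\sup_t|w_0|_k$, $\|\nabla w_0\|_k$ and $\|Y\|_k$ are all $O(\delta)$.

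**The term $\mathcal S_1$.** Integration by parts gives

$$\mathcal S_1=\int_{\mathbb S}\Lambda+\langle(\mathcal R-G_tJ'/J)\,\mathrm{Re}\,\tilde w\rangle+\langle U(G+\tilde w)-U(G)\rangle+\tfrac12\langle|\tilde w_t|^2+\kappa^2|\tilde w|^2\rangle+\langle T\rangle,$$

where $T=N(G+\tilde w)-N(G)-N'(G)\,\mathrm{Re}\,\tilde w$.

At $X=0$, the coefficient of $\dot\eta$ is $O(\delta^{3/2})$, by (A1) and the choice of $h_0$. The coefficient of $\dot a_t$ is $\partial_tw_0$. The coefficient of $\dot a$ is

$$\mathcal R-G_tJ'/J+F'(G+w_0)-F'(G)+U'(G+w_0).$$

This is $O(\delta e^{-\gamma|z|})$, because $F'(\varrho)+U'(\varrho)=0$ by the definition of $\varrho$. Hence $\mathcal S_1'(0)=O(\delta)$.

For the Hessian, (A1) gives $\Lambda_{hh}=2\kappa q+O(\delta^{5/4})$. The second and third terms have coefficients $O(\delta)$ and contribute $O(\delta^{1/2})$. The $ww$ block of $T$ is $D^2N(G+\tilde w)=D^2N(H_0)+o(1)$. Its $\eta w$ and $\eta\eta$ coefficients are

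$$T_1=[D^2N(G+\tilde w)-D^2N(G)]G_h,$$

$$T_2=[D^2N(G+\tilde w)-D^2N(G)-D^3N(G)\tilde w]G_h^2+[DN(G+\tilde w)-DN(G)-D^2N(G)\tilde w]G_{hh}.$$

We estimate these in two regions.

- For $t\ge L/3$, we have $G\ge\gamma\delta^{1/3}\gg|\tilde w|_k$. Taylor's formula and (2) give $|T_1|_k\le C\delta^{3/4}e^{-\gamma|z|}$ and $|T_2|_k\le C\delta^{3/2}e^{-\gamma|z|}$.
- For $t\le L/3$, both $|G|_k$ and $|G+\tilde w|_k$ are $O(\delta^{1/3})$. Bounding each term separately by (2), with $|\partial_h^jG|\le CG$, gives $|T_1|_k\le C\delta^{5/6}$ and $|T_2|_k\le C\delta^{7/6}$.

After multiplication by $\delta^{-1/2}$ and $\delta^{-1}$ respectively, both contribute $o(1)$. Up to $o(1)$, the Hessian of $\mathcal S_1$ is therefore

$$\int_{\mathbb S}2\kappa q\,\dot\eta^2+\langle|\dot w_t|^2+F''(H_0)\dot a^2+(H_0''/H_0)\dot s^2\rangle. \tag{C1}$$

**The term $\mathcal S_2$.** Its gradient at $0$ is $O(\delta)$. By the table, the term pairing $Y$ with its second variation is $O(\delta^{1/4})$. The first variation of $Y$ is $r^{-1}(\nabla_\omega\dot w-H_0'\nabla_\omega\dot\eta)+O(\delta^{1/4})$. Up to $o(1)$, the Hessian is

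$$\langle r^{-2}|\nabla_\omega\dot w-H_0'\nabla_\omega\dot\eta|^2\rangle. \tag{C2}$$

**The term $\mathcal S_3$.** With $g=\mathrm{Re}\,u$, we have $\mathrm{Im}(\bar u\nabla u)=g\nabla s-s\nabla g$. The gradient at $0$ vanishes. Every Hessian term that retains an unvaried $s$, $\nabla s$ or $\nabla\zeta$ is $O(\delta^{1/4})$ by the table. Up to $o(1)$, what remains is

$$\langle H_0^2|\nabla\dot\zeta|^2+2(H_0\nabla\dot s-\dot sH_0'\omega)\cdot\nabla\dot\zeta\rangle. \tag{C3}$$

One integration by parts in $t$ shows that (C1)–(C3) sum to $\mathcal Q(\dot X)+O(1/R)$.

**The term $\mathcal S_4$.** Since $s$ is supported in $0\le t\le L$ and vanishes at both ends,

$$\mathcal S_4=-\langle 2s\,(v_0\cdot\omega)\,g_t+2s\,v_0\cdot\mathrm{Re}\,Y+sg\,\nabla\!\cdot v_0\rangle .$$

By (5) and the table, its gradient at $0$ is $O(\delta^{3/2}L)$ and its Hessian is $O(\delta^{1/2})$.

**The term $\mathcal S_5$.** Write $|u|^2-\varrho^2=(G^2-\alpha^2)+\rho_1$. At $X=0$ we have $\|\rho_1\|_k\le C\delta L^{1/2}$. The first and second variations of $\rho_1$ are $O(1)$ and $O(\delta^{-1/2})$. So $\rho_1$ contributes $O(\delta^{3/2}L^{1/2})$ to the gradient and $O(\delta^{1/2})$ to the Hessian.

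For the other part, let $\varphi$ and its angular derivatives be $O(\min\{1,e^{-\gamma z}\})$. We claim that

$$|\langle\varphi\,\dot\eta\,v_0\cdot\nabla\dot\zeta\rangle|\le CL(\delta/R)^{1/2}\,|\dot\eta|_{1/2}\,\|\nabla\dot\zeta\|_0 . \tag{C4}$$

For the radial component of $v_0$, this follows from (5). For the tangential component, use $H^{1/2}$–$H^{-1/2}$ duality on each sphere and the trace inequality

$$|\dot\zeta(t,\cdot)|^2_{\dot H^{1/2}(\mathbb S)}\le Cr^{2-d}\int_{|\mathbf r'|>r}|\nabla\dot\zeta|^2\le CR\,\|\nabla\dot\zeta\|_0^2 .$$

Angular differentiation produces terms of the same form, so (C4) also holds with $k$ angular derivatives.

Taking $\dot\eta=1$ and $\varphi=G(t,h_0)^2-\alpha^2$ bounds the gradient at $0$ by $C\delta L$.

In the $\eta\zeta$ block, replacing $h_0+\eta$ by $h_0$ costs $O(\delta^{1/4})$. By interpolation, a unit variation has $|\dot\eta|_{j+1/2}\le C\delta^{-1/4}R^{1/2}$. So (C4), with $\varphi=\partial_h(G^2)$ at $h_0$, bounds this block by $C\delta^{1/4}L$. The $\eta\eta$ block is $O(\delta^{-1}\delta^{1/2}\delta^{3/4})=O(\delta^{1/4})$.

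Summing the five terms proves (b) and (c). ∎
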